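\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Flat two-phase free boundaries]{Regularity of flat two-phase free
boundaries for divergence form equations: a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Silva, Ferrari and Salsa that flat
free boundaries of inhomogeneous two-phase problems in divergence form are
$C^{1,\gamma}$. The solution is compared with two-plane solutions whose slope
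and position vary from point to point. No Harnack inequality is used, and a
degenerate negative phase needs no separate treatment. The exponent obtained
is that of the coefficients.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Theorem}

The regularity theory for viscosity solutions of two-phase problems began with
Caffarelli's papers \cite{C1,C2} on the Laplace equation. It was extended to
variable coefficients in \cite{FS}, among other works, and to equations with a
right-hand side in \cite{DFS1}. In \cite{DFS2}, De Silva, Ferrari and Salsa
proved that flat free boundaries are $C^{1,\gamma}$ for equations in
divergence form with H\"older coefficients and a bounded right-hand side. The
purpose of this paper is to give a simpler proof of that theorem.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, let $0<\gamma<1$, and
let $A\in C^{0,\gamma}(\Omega)$ be a symmetric matrix with
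$\lambda I\le A\le\Lambda I$, where $\lambda>0$. We write
\[
\cL u=\dv(A\nabla u),\qquad |\nabla_Au|^2=\langle A\nabla u,\nabla u\rangle,
\]
and $[A]_\gamma$ is the H\"older seminorm of $A$ in the operator norm. For
$f\in L^\infty(\Omega)$, the problem is
\begin{equation}\label{FB}
\begin{cases}
\cL u=f & \text{in }\Omega^+(u)=\{u>0\}\text{ and in }
          \Omega^-(u)=\{u\le0\}^\circ,\\
|\nabla_Au^+|^2-|\nabla_Au^-|^2=1 & \text{on }F(u)=\p\{u>0\}\cap\Omega .
\end{cases}
\end{equation}
Solutions are understood as in \cite{DFS2}.

\begin{defn}\label{visc}
A function $u\in C(\Omega)$ is a (viscosity) \emph{solution} of \eqref{FB} if
$\cL u=f$ weakly in $\Omega^+(u)\cup\Omega^-(u)$ and the following holds. Let
$z\in F(u)$, and let $\phi$ be continuous in a ball centered at $z$. Assume
that $F(\phi)$ is a $C^2$ hypersurface through $z$, and that $\phi$ is
$C^{1,\gamma}$ up to $F(\phi)$ from each side. If $\phi\le u$
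(resp.\ $\phi\ge u$) near $z$, then
\[
|\nabla_A\phi^+(z)|^2-|\nabla_A\phi^-(z)|^2\le1\qquad(\text{resp. }\ge1).
\]
\end{defn}

As in \cite{DFS2}, \emph{universal} constants may depend on the Lipschitz
constant $\Lip(u)$, as well as on $n,\gamma,\lambda,\Lambda,[A]_\gamma$ and
$\|f\|_{L^\infty}$.

\begin{thm}[Flatness implies $C^{1,\gamma}$]\label{main}
There is a universal $\bar\delta>0$ with the following property. If $u$ solves
\eqref{FB} in $B_1$ and, for some $0\le\delta\le\bar\delta$,
\begin{equation}\label{hyp}
B_1\cap\{x_n\le-\delta\}\subset B_1\cap\{u^+=0\}\subset\{x_n\le\delta\},
\end{equation}
then in $B_{1/2}$ the set $F(u)$ is a graph $x_n=g(x')$, and the
$C^{1,\gamma}$ norm of $g$ is universally bounded.
\end{thm}

This is Theorem 1.4 of \cite{DFS2}, where the conclusion holds with some
universal exponent. Here it holds with the exponent of $A$, which is optimal
(Remark \ref{sharp}). The results of \cite{DFS2} on Lipschitz free boundaries
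and on Perron solutions are deduced there from this theorem, and we do not
revisit them.

The proof in \cite{DFS2} follows \cite{D,DFS1}, whose method is related to
Savin's \cite{S}. A Harnack inequality at the free boundary gives compactness,
the limit is shown to be a viscosity solution of a linear problem, and the
regularity of that limit improves the flatness. Flatness is measured by
translates of one two-plane solution, and this breaks down when the negative
slope is very small. So the Harnack inequality and the improvement of flatness
are each proved twice, and a dichotomy lemma joins the two regimes. A
non-degeneracy lemma is needed to start the iteration. Harnack inequalities
and compactness are also the basis of later work on two-phase problems, such
as \cite{DSV,AF}. For energy minimizers with $A=I$ and $f=0$, Andersson,
Shahgholian and Weiss \cite[Section 8]{ASW} have recently given a variational
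proof which allows the negative slope to vanish.

Our proof rests on two observations. The first is that flatness should allow
an error in the slope as well as in the position. With
$U_b(t)=\sqrt{1+b^2}\,t^+-b^+t^-$, we ask that
\[
U_{\beta+\eps}(x_n-\eps)\le u(x)\le U_{\beta-\eps}(x_n+\eps).
\]
This condition reproduces itself at smaller scales, uniformly down to
$\beta=0$. There is thus only one case.

The second observation is that no modulus of continuity is needed near the
free boundary. If $p$ and $x_nm$ are harmonic and $p$ is even in $x_n$, then
\[
U_{\beta+\eps m(x)}\big(x_n+\eps p(x)\big)
\]
solves the problem with $A=I$, $f=0$ up to errors of order $\eps^2$. On a
sphere, outside a thin band around the equator, we choose $p$ and $m$ so that
this function matches $u$. Only interior estimates are required for this. On
the band we use the worst values that flatness allows. The result is a lower
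and an upper barrier, which almost agree near the center because the band has
small harmonic measure. The same family of barriers also replaces the
non-degeneracy lemma.

Several ingredients are borrowed. Barriers $U_\beta(x_n+\eps p)$ with constant
$\beta$, and the solution of the linearized problem by reflection, come from
\cite{DFS1}. The correction of a barrier by a Dirichlet problem in each phase
comes from \cite{DFS2}. Profiles with variable slopes occur in the higher
regularity theory of \cite{DFS3}. Comparing a solution with that of a model
problem having the same boundary values is a classical device; see for
instance \cite{C3}. The only results we use without proof are standard facts
about linear equations.

Section 2 contains the comparison lemma, which is the only place where the
free boundary condition is used. Section 3 contains the improvement of
flatness, and Section 4 the proof of Theorem \ref{main}.

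\section{Comparison with perturbed two-plane solutions}

\subsection{Preliminaries}
Throughout the paper $B=B_{1/2}$, $S=\p B$, and $E=S\cap\{x_n=0\}$ is the
equator. For $b\in\R$ we set
\[
\alpha(b)=\sqrt{1+b^2},\qquad U_b(t)=\alpha(b)\,t^+-b^+t^- ,
\]
where $t^\pm=\max\{\pm t,0\}$. The function $U_b$ is nondecreasing and
positively homogeneous of degree one. Moreover,
\begin{equation}\label{mono}
U_{b'}(t')\le U_b(t)\qquad\text{if}\quad t\le\tfrac32\quad\text{and}\quad
0\le\tfrac34(b'-b)\le t-t'.
\end{equation}
Indeed, if $t'\le0$ then $U_{b'}(t')\le U_b(t')\le U_b(t)$. If $t'>0$, then
$|(\log\alpha)'|\le\frac12$ gives
\[
\log\alpha(b')-\log\alpha(b)\le\tfrac12(b'-b)\le\tfrac23(t-t')
\le\log t-\log t'.
\]

Given a constant $\beta\ge0$ and functions $p,m\in C^2(\ol B)$, we put
\begin{equation}\label{bX}
b=\beta+\eps m,\qquad X=x_n+\eps p.
\end{equation}
By Taylor's formula,
\begin{equation}\label{taylor}
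\begin{aligned}
\alpha(b)X&=\alpha(\beta)x_n
 +\eps\Big(\alpha(\beta)p+\frac{\beta}{\alpha(\beta)}x_nm\Big)+O(\eps^2),\\
bX&=\beta x_n+\eps(\beta p+x_nm)+O(\eps^2).
\end{aligned}
\end{equation}
The errors are in $C^2(\ol B)$, with constants depending only on $n$ and on
bounds for $\beta$, $\|p\|_{C^2}$ and $\|m\|_{C^2}$.

Besides the weak maximum principle and classical properties of harmonic
functions, we use two facts about the equation $\cL\zeta=h+\dv H$ in an open
set $D\subset B_1$, where $h$ is bounded and $H\in C^{0,\gamma}$.

\begin{itemize}
\item[(L1)] If $D$ satisfies an exterior cone condition at each boundary
point, there is a solution $\zeta\in H^1_0(D)\cap C(\ol D)$ vanishing on
$\p D$, and $\|\zeta\|_{L^\infty}\le C(\|h\|_{L^\infty}+\|H\|_{L^\infty})$
with $C=C(n,\lambda,\Lambda)$. See \cite[Theorems 8.3, 8.16, 8.30]{GT}.
\item[(L2)] If an $H^1$ solution $\zeta$ vanishes on a (possibly empty) $C^2$
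portion $\Gamma$ of $\p D$, and $D'\Subset D\cup\Gamma$, then
\[
\|\zeta\|_{C^{1,\gamma}(D')}\le
C\big(\|\zeta\|_{L^\infty(D)}+\|h\|_{L^\infty(D)}
+\|H\|_{C^{0,\gamma}(D)}\big).
\]
Here $C$ depends only on $n,\gamma,\lambda,\Lambda,[A]_\gamma$, the $C^2$
character of $\Gamma$, and the distance from $D'$ to $\p D\setminus\Gamma$.
See \cite[Theorem 8.32, Corollary 8.36]{GT}.
\end{itemize}

\subsection{The comparison lemma}
We work in $B_1$ under the assumptions
\begin{gather}
0<\eps\le\eta,\qquad A(0)=I,\qquad
[A]_\gamma+\|f\|_{L^\infty}\le\eta\eps,\label{small}\\
u>0\ \text{ in }\{x_n>\eps\},\qquad
u\le0\ \text{ in }\{x_n\le-\eps\}.\label{strip}
\end{gather}

\begin{lem}[Comparison]\label{comp}
For each $K\ge4$ there is $\eta=\eta(n,\gamma,K)>0$ such that the following
holds. Let $u$ solve \eqref{FB} in $B_1$, and assume \eqref{small} and
\eqref{strip}. Let
\[
0\le\beta\le K,\qquad \|p\|_{C^2(\ol B)},\ \|m\|_{C^2(\ol B)}\le K,\qquad
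\Delta p=\Delta(x_nm)=0\ \text{ in }B.
\]
Define $b$ and $X$ by \eqref{bX}, and set $\kappa=\eps/K$.
\begin{itemize}
\item[(i)] Suppose that $\p_np\ge1/K$ on $B\cap\{x_n=0\}$, that $p\le-2$ on
$E$, and that $b\ge0$ and $u\ge U_b(X)$ on $S$. Then
\[
u\ge U_{b+\kappa}(X-2\kappa)\quad\text{in }B_{1/4}.
\]
\item[(ii)] Suppose that $\p_np\le-1/K$ on $B\cap\{x_n=0\}$, that $p\ge2$ on
$E$, and that $u\le U_b(X)$ on $S$. Then
\[
u\le U_{b-\kappa}(X+2\kappa)\quad\text{in }B_{1/4}.
\]
\end{itemize}
\end{lem}

\begin{proof}
In this proof constants depend only on $n,\gamma,K$. We put $\sigma=\eta\eps$,
so that $\eps^2\le\sigma$. For $\eta$ small we have $\frac12I\le A\le2I$,
$\p_nX\ge\frac12$ and $|X|\le1$ in $\ol B$.

\smallskip
\textbf{Step 1 -- The contact level.} Define
\[
t=\Big(\max_{\ol B\cap\{u\le0\}}X\Big)^+\ \text{ in case (i)},\qquad
t=-\Big(\min_{\ol B\cap\ol{\{u>0\}}}X\Big)^-\ \text{ in case (ii)}.
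\]
By \eqref{strip}, $|t|\le(K+1)\eps$. Set
\[
Y=X-t,\qquad D_\pm=B\cap\{\pm Y>0\},\qquad\Gamma=B\cap\{Y=0\}.
\]
Then $\Gamma$ is a graph in the $e_n$ direction with $C^2$ norm $O(\eps)$. In
case (i) we have $D_+\subset\Omega^+(u)$, and in case (ii)
$D_-\subset\Omega^-(u)$.

Suppose that $t\ne0$, and let $z$ be a point where the extremum is attained.
Since $X(z)=t$, we have $|z_n|\le C\eps$. In case (i), $z_n\le\eps$ and
$X(z)>0$, so $p(z)>-1$. In case (ii), similarly, $p(z)<1$. In both cases the
hypothesis on $E$ gives $\operatorname{dist}(z,E)\ge1/K$. Hence, for $\eta$
small,
\[
z\in\Gamma\cap B_R,\qquad R:=\frac12-\frac1{2K}\ge\frac38 .
\]
Also $z\in F(u)$, because $z$ is a limit of points of $D_+$ and of points of
$D_-$.

\smallskip
\textbf{Step 2 -- Correction of the barrier.} Let $h=\sigma$ in case (i) and
$h=-\sigma$ in case (ii). By (L1) there are functions
\[
\phi_+=\alpha(b)Y+\zeta_+\ \text{ in }\ol{D_+},\qquad
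\phi_-=bY+\zeta_-\ \text{ in }\ol{D_-},
\]
with $\cL\phi_\pm=h$ in $D_\pm$ and $\zeta_\pm=0$ on $\p D_\pm$. Indeed, if
$V$ stands for $\alpha(b)Y$ or $bY$ respectively, the equation for $\zeta_\pm$
is
\[
\cL\zeta_\pm=h-\Delta V-\dv\big((A-I)\nabla V\big).
\]
Apply \eqref{taylor} with $p-t/\eps$ in place of $p$. The terms of order $1$
and $\eps$ are harmonic, so $|\Delta V|\le C\eps^2\le C\sigma$. By
\eqref{small}, $\|(A-I)\nabla V\|_{C^{0,\gamma}}\le C\sigma$. Thus (L1) and
(L2) give
\begin{equation}\label{zeta}
\|\zeta_\pm\|_{C^{1,\gamma}(\ol{D_\pm}\cap B_R)}\le C\sigma .
\end{equation}

Let $\phi\in C(\ol B)$ equal $\phi_\pm$ in $\ol{D_\pm}$. We claim that in
$\ol B$
\begin{equation}\label{order}
\phi\le u\ \text{ in case (i)},\qquad \phi\ge u\ \text{ in case (ii)}.
\end{equation}
We first check this on $S$, on $\Gamma$ and on $F(u)\cap B$.

In case (i), on $S$ we have $\phi=U_b(Y)\le U_b(X)\le u$, since $b\ge0$ there.
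On $\Gamma\subset\ol{D_+}$ we have $\phi=0\le u$. The set $F(u)\cap B$ lies in
$\ol{D_-}$, where $\phi\le0$ by the maximum principle.

In case (ii), on $S$ we have $\phi\ge U_b(Y)\ge U_b(X)\ge u$. On
$\Gamma\subset\ol{D_-}$ we have $\phi=0\ge u$. The set $F(u)\cap B$ lies in
$\ol{D_+}$, where $\phi\ge0$ by the maximum principle.

So the set $G$ where \eqref{order} fails is an open subset of
$B\setminus(\Gamma\cup F(u))$, and $\phi=u$ on $\p G$. In $G$ the function
$\cL(\phi-u)=h-f$ is nonnegative in case (i) and nonpositive in case (ii). By
the maximum principle $G$ is empty.

\smallskip
\textbf{Step 3 -- The free boundary condition forces $t=0$.} Suppose that
$t\neq0$, and let $z$ be as in Step 1. Using \eqref{zeta}, \eqref{small} and
$\alpha(b)^2-b^2=1$, we find at $z$
\begin{equation}\label{jump}
|\nabla_A\phi_+|^2-|\nabla_A\phi_-|^2=|\nabla X|^2+O(\sigma)
=1+2\eps\,\p_np(z',0)+O(\eta\eps).
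\end{equation}
For $\eta$ small this is larger than $1$ in case (i), and smaller than $1$ in
case (ii). Together with \eqref{order}, this contradicts Definition
\ref{visc}, provided that $\{\phi>0\}$ coincides with $D_+$ near $z$.

Since $\p_n\phi_+(z)>0$, we do have $\phi>0$ in $D_+$ near $z$. The inequality
$\phi_-\le0$ near $z$ was shown above in case (i), and it holds in case (ii)
if $\p_n\phi_-(z)>0$. There remains case (ii) with $\p_n\phi_-(z)\le0$. Then
$-K\eps\le b(z)\le C\sigma$ by \eqref{zeta}, so
$|\nabla\phi_-(z)|^2\le C\sigma$. We replace $\phi_-$ by $0$. This preserves
\eqref{jump}, and it preserves \eqref{order} because $u\le0$ in $D_-$. We
reach the same contradiction.

\smallskip
\textbf{Step 4 -- Conclusion.} Now $Y=X$. Integrating \eqref{zeta} along
vertical segments starting from $\Gamma$, we get
$|\zeta_\pm|\le C\sigma|X|\le\kappa|X|$ in $\ol{D_\pm}\cap B_{1/4}$, for
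$\eta$ small. We combine this with \eqref{order}, recalling that $|X|\le1$,
that $\alpha\ge1$ and that $\alpha$ is $1$-Lipschitz.

In case (i), where $X\le0$ we have $u\ge(b+\kappa)X\ge U_{b+\kappa}(X)$. Where
$X>0$ we have $u>0$ and
\[
u\ge(\alpha(b)-\kappa)X\ge(\alpha(b)+\kappa)X-2\kappa
\ge\alpha(b+\kappa)(X-2\kappa).
\]
In case (ii), where $X\le0$ we have
$u\le\min\{0,(b-\kappa)X\}=U_{b-\kappa}(X)$. Where $X>0$ we have
\[
u\le(\alpha(b)+\kappa)X\le(\alpha(b)-\kappa)X+2\kappa
\le\alpha(b-\kappa)(X+2\kappa).
\]
Both conclusions follow.
\end{proof}

\section{Improvement of flatness}

\begin{defn}
Let $\beta\ge0$, $\eps>0$ and $|\nu|=1$. We say that $u$ is
\emph{$(\beta,\eps)$-flat in the direction $\nu$} if
\begin{equation}\label{flat}
U_{\beta+\eps}(x\cdot\nu-\eps)\le u(x)\le U_{\beta-\eps}(x\cdot\nu+\eps)
\qquad\text{in }B_1 .
\end{equation}
\end{defn}

For $\nu=e_n$ this implies \eqref{strip}. No relation between $\beta$ and
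$\eps$ is assumed.

\begin{lem}[Improvement of flatness]\label{improve}
Given $M>0$, there are $r,\eta\in(0,\frac14)$ and $C$, depending only on
$n,\gamma,M$, such that the following holds. Let $u$ solve \eqref{FB} in $B_1$
with $0\in F(u)$, and assume \eqref{small}. If $u$ is $(\beta,\eps)$-flat in
the direction $\nu$ and $\beta\le M$, then $u(rx)/r$ is
$(\beta',r^\gamma\eps)$-flat in a direction $\nu'$, where
\[
\beta'\ge0,\qquad|\beta'-\beta|+|\nu'-\nu|\le C\eps .
\]
\end{lem}

\begin{proof}
After a rotation, $\nu=e_n$. Let $s=r^2$. We choose $r$ at the end of the
proof, and then take $\eta$ small depending on $r$. Constants denoted by $C$
depend only on $n,\gamma,M$, and not on $r$.

\smallskip
\textbf{Step 1 -- Boundary values.} In view of \eqref{taylor}, we define
\[
W[p,q]=\begin{cases}
\alpha(\beta)p+\dfrac{\beta}{\alpha(\beta)}\,q&\text{where }x_n>0,\\[2mm]
\beta p+q&\text{where }x_n<0,
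\end{cases}
\]
and
\[
\omega=W[1,-x_n],\qquad v=\frac{u-U_\beta(x_n)}{\eps}.
\]
Note that $\omega\ge|x_n|$ on $S\setminus E$. From \eqref{flat} and
\eqref{taylor} we get
\begin{equation}\label{vbound}
|v|\le\omega+C\eps\le C\qquad\text{in }B_1\cap\{|x_n|>\eps\}.
\end{equation}
(For the upper bound on $v$ in $\{x_n<-\eps\}$, use $U_b(t)\le bt$ for
$t\le0$.) In each of the two components of this set $\nabla U_\beta(x_n)$ is
constant, and
\[
\cL v=\eps^{-1}f-\dv\big(\eps^{-1}(A-I)\nabla U_\beta(x_n)\big).
\]
By \eqref{small} and (L2), applied in balls of radius $s/4$, we have
$|\nabla v|\le C/s$ in $B_{3/4}\cap\{|x_n|\ge s/2\}$. We mollify $v$ at a
scale equal to a small multiple of $s^3$. This gives a smooth function
$\tilde v$ with
\begin{equation}\label{moll}
|\tilde v-v|\le s^2/2\qquad\text{on }S_s:=S\cap\{|x_n|\ge s\},
\end{equation}
whose derivatives of each order are bounded in terms of $s,n,\gamma,M$.

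There are functions $p_0,q_0$ on $S_s$, respectively even and odd in $x_n$,
such that $W[p_0,q_0]=\tilde v$. Indeed, for $x_n\ge s$ this is the linear
system
\[
\alpha(\beta)p_0(x)+\frac{\beta}{\alpha(\beta)}q_0(x)=\tilde v(x',x_n),
\qquad \beta p_0(x)-q_0(x)=\tilde v(x',-x_n),
\]
whose determinant is at most $-1$ for every $\beta\ge0$. In particular
$|p_0|,|q_0|\le C$.

\smallskip
\textbf{Step 2 -- The two barriers.} Let $\chi=\chi(x_n)$ be a smooth even
function with $0\le\chi\le1$, equal to $0$ for $|x_n|\le s$ and to $1$ for
$|x_n|\ge2s$. Set
\[
\psi=2(1-\chi)+s .
\]
Let $P,Q,\Phi,\Psi$ be the harmonic functions in $B$ with
\[
P=\chi p_0,\qquad Q=\chi q_0,\qquad\Phi=\psi,\qquad\Psi=x_n\psi
\qquad\text{on }S.
\]
Then $P,\Phi$ are even and $Q,\Psi$ are odd in $x_n$. Since
$\int_S\psi\le Cs$, the Poisson formula gives
\begin{equation}\label{poisson}
\|P\|_{C^2(B_{1/4})}+\|Q\|_{C^2(B_{1/4})}\le C,\qquad
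\|\Phi\|_{C^1(B_{1/4})}+\|\Psi\|_{C^1(B_{1/4})}\le Cs .
\end{equation}
Define
\begin{align*}
\ul p&=P-\Phi-s(1-x_n), & \ul m&=(Q+\Psi)/x_n,\\
\ol p&=P+\Phi+s(1-x_n), & \ol m&=(Q-\Psi)/x_n,
\end{align*}
and let $\ul b,\ul X$ and $\ol b,\ol X$ be given by \eqref{bX}. We check that
these pairs satisfy the hypotheses of Lemma \ref{comp}, parts (i) and (ii)
respectively.

The four harmonic functions are smooth in $\ol B$, with bounds depending only
on $s,n,\gamma,M$. For a function $q$ that is odd in $x_n$ we have
\begin{equation}\label{divide}
\frac{q(x)}{x_n}=\int_0^1\p_nq(x',\tau x_n)\,d\tau .
\end{equation}
So the $C^2(\ol B)$ norms of $\ul p,\ul m,\ol p,\ol m$ are at most some
$K=K(s,n,\gamma,M)$, and we take $K\ge\max\{4,M,1/s\}$. On $\{x_n=0\}$ we have
$\p_n\ul p=s$ and $\p_n\ol p=-s$. On the band $S\cap\{|x_n|\le s\}$, and in
particular on $E$,
\begin{equation}\label{band}
\ul m=-\ol m=2+s,\qquad\ol p=-\ul p\ge2+s .
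\end{equation}
It remains to show that
\begin{equation}\label{onS}
\ul b\ge0,\qquad U_{\ul b}(\ul X)\le u\le U_{\ol b}(\ol X)\qquad\text{on }S.
\end{equation}

On the band, this follows from \eqref{band}, \eqref{mono} and \eqref{flat}. On
$S_s$ we have $s\omega\ge s^2$, so \eqref{vbound} and \eqref{moll} give, for
$\eta$ small,
\[
|\chi\tilde v-v|\le\frac{s^2}2+(1-\chi)\omega+C\eps\le\psi\omega-\frac{s^2}4 .
\]
Since $W$ is linear and nondecreasing in its first argument, it follows that
on $S_s$
\[
W[\ul p,x_n\ul m]\le\chi\tilde v-\psi\omega\le v-\frac{s^2}4,\qquad
W[\ol p,x_n\ol m]\ge\chi\tilde v+\psi\omega\ge v+\frac{s^2}4 .
\]
For $\eta$ small, the errors in \eqref{taylor} are less than $\eps s^2/4$, and
$\ul X,\ol X$ have the sign of $x_n$ on $S_s$. Hence, on $S$,
\[
\alpha(\ul b)\,\ul X\le u\le\alpha(\ol b)\,\ol X\quad\text{if }x_n\ge s,
\qquad
\ul b\,\ul X\le u\le\ol b\,\ol X\quad\text{if }x_n\le-s .
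\]
Where $x_n\le-s$ we also know that $u\le0$. Therefore $\ul b\ge0$ and
$u\le(\ol b)^+\,\ol X$ there. As $\ul b$ is even in $x_n$, \eqref{onS} is
proved.

With $\kappa=\eps/K\le s\eps$, Lemma \ref{comp} now gives
\begin{equation}\label{trap}
U_{b_1}(X_1)\le u\le U_{b_2}(X_2)\qquad\text{in }B_{1/4},
\end{equation}
where $b_1=\ul b+\kappa$, $X_1=\ul X-2\kappa$, $b_2=\ol b-\kappa$ and
$X_2=\ol X+2\kappa$.

\smallskip
\textbf{Step 3 -- Expansion at the origin.} Set
\[
\beta'=\ul b(0),\qquad
\nu'=\frac{e_n+\eps\nabla P(0)}{|e_n+\eps\nabla P(0)|}.
\]
By \eqref{onS}, the harmonic function $x_n\ul b$ is nonnegative on the
boundary of $B\cap\{x_n>0\}$, hence inside. Thus $\beta'\ge0$. By
\eqref{poisson} and \eqref{divide} we have
$|\beta'-\beta|+|\nu'-e_n|\le C\eps$. Since $s=r^2$, the same estimates give,
in $B_r$ and for $i=1,2$,
\[
|b_i-\beta'|\le Cr\eps,\qquad
\big|X_i-x_n-\eps P(0)-\eps\nabla P(0)\cdot x\big|\le Cr^2\eps .
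\]
Since $0\in F(u)$, \eqref{trap} forces $X_1(0)\le0\le X_2(0)$, and so
$|P(0)|\le Cr^2$. Since $\p_nP(0)=0$, we have
$|\nu'-e_n-\eps\nabla P(0)|\le C\eps^2\le Cr\eps$. Therefore, with
$C_0=C_0(n,\gamma,M)$,
\[
|b_i(rx)-\beta'|\le C_0r\eps,\qquad
\Big|\frac{X_i(rx)}r-x\cdot\nu'\Big|\le C_0r\eps\qquad\text{for }x\in B_1 .
\]
We fix $r$ so that $7C_0r\le r^\gamma$, and put $\eps'=r^\gamma\eps$. Both
errors above are then at most $\eps'/7$. Because
$\frac34\cdot\frac87=\frac67$, \eqref{mono} and \eqref{trap} yield
\[
U_{\beta'+\eps'}(x\cdot\nu'-\eps')\le\frac{u(rx)}r
\le U_{\beta'-\eps'}(x\cdot\nu'+\eps')\qquad\text{in }B_1 .\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{main}}

The hypothesis \eqref{hyp} concerns only the position of the free boundary. We
first show that it implies \eqref{flat} at a smaller scale.

\begin{lem}\label{start}
Given $L>0$ and $0<\eps\le\frac14$, there is
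$\sigma=\sigma(n,\gamma,L,\eps)\in(0,1)$ such that the following holds. Let
$u$ solve \eqref{FB} in $B_{1/\sigma}$, with
\[
0\in F(u),\qquad\Lip(u)\le L,\qquad A(0)=I,\qquad
[A]_\gamma+\|f\|_{L^\infty}\le\sigma .
\]
If $u>0$ in $\{x_n>\sigma\}$ and $u\le0$ in $\{x_n\le-\sigma\}$, then $u$ is
$(\beta,\eps)$-flat in the direction $e_n$ for some $\beta\in[0,L]$.
\end{lem}

\begin{proof}
Suppose that $u_k$ are counterexamples, with $\sigma_k\to0$.

\smallskip
\textbf{Step 1 -- The limit.} A subsequence converges locally uniformly, with
gradients converging weakly, to an $L$-Lipschitz function $u_\infty$ on
$\R^n$. This function is harmonic in $\{x_n\neq0\}$ and satisfies
$x_nu_\infty\ge0$, so it vanishes on $\{x_n=0\}$. Odd reflection from each
half-space and Liouville's theorem give
\[
u_\infty=ax_n^+-\beta x_n^-,\qquad a,\beta\in[0,L].
\]

Let $b\in\R$ and $\tau>0$ be constants, and let $Z\in C(\ol B_1)$. The
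following implications hold in $\ol B_1$ for $k$ large:
\begin{align}
u_\infty\ge U_b(Z),\quad b>0
 &\quad\Longrightarrow\quad u_k\ge U_b(Z-\tau),\label{below}\\
u_\infty\le U_b(Z),\quad Z\ge0\text{ on }\{x_n\ge0\}
 &\quad\Longrightarrow\quad u_k\le U_b(Z+\tau).\label{above}
\end{align}
If $b>0$, both follow from uniform convergence, as $U_b'\ge b$. If $b\le0$,
uniform convergence still gives \eqref{above} on $\{Z\ge-\tau/2\}$. The set
$\{Z\le-\tau/2\}$ is a compact subset of $\{x_n<0\}$, so there
$u_k\le0\le U_b(Z+\tau)$.

\smallskip
\textbf{Step 2 -- The slopes satisfy $a=\alpha(\beta)$.} Consider the harmonic
polynomial
\[
p=1+x_n+12\big((n-1)x_n^2-|x'|^2\big).
\]
It has $p(0)=1$, $\p_np=1$ on $\{x_n=0\}$, and $p=-2$ on $E$. With $N=6n+1$,
\[
p=-2+x_n+12nx_n^2\le-2+N|x_n|\qquad\text{on }S.
\]
Let $m$ be the constant $N\beta+1$. We fix $K\ge4$ bounding $\beta$, $m$ and
$\|p\|_{C^2(\ol B)}$, and use Lemma \ref{comp} with a small fixed $\theta>0$
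in the role of $\eps$. Its hypotheses \eqref{small} and \eqref{strip} hold for
$u_k$ when $k$ is large.

Suppose that $a>\alpha(\beta)$. Let $b=\beta+\theta m$ and
$Z=x_n+N\theta|x_n|$. For $\theta$ small,
\[
\alpha(b)(1+N\theta)\le a,\qquad b(1-N\theta)\ge\beta,
\]
that is, $u_\infty\ge U_b(Z)$. By \eqref{below},
$u_k\ge U_b(Z-2\theta)\ge U_b(x_n+\theta p)$ on $S$. Since
$\theta p(0)>2\theta/K$, Lemma \ref{comp}(i) gives $u_k(0)>0$. This
contradicts $0\in F(u_k)$.

Suppose that $a<\alpha(\beta)$. Let $b=\beta-\theta m$ and
$Z=x_n-N\theta|x_n|$. For $\theta$ small,
\[
\alpha(b)(1-N\theta)\ge a,\qquad b^+(1+N\theta)\le\beta,
\]
that is, $u_\infty\le U_b(Z)$. By \eqref{above},
$u_k\le U_b(Z+2\theta)\le U_b(x_n-\theta p)$ on $S$. Lemma \ref{comp}(ii),
applied to $-p$ and $-m$, gives $u_k\le0$ near $0$. This again contradicts
$0\in F(u_k)$.

\smallskip
\textbf{Step 3 -- Contradiction.} We now know that $u_\infty=U_\beta(x_n)$. By
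\eqref{mono},
\[
U_{\beta+\eps}\big(x_n-\tfrac34\eps\big)\le u_\infty\le
U_{\beta-\eps}\big(x_n+\tfrac34\eps\big)\qquad\text{in }\ol B_1 .
\]
By \eqref{below} and \eqref{above} with $\tau=\eps/4$, the function $u_k$ is
$(\beta,\eps)$-flat in the direction $e_n$ for $k$ large, contrary to its
choice.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Let $L=\sqrt\Lambda\,\Lip(u)$, and let $r,\eta$ be given by Lemma
\ref{improve} with $M=L+1$. We shall fix a small universal $\eps_0\le\eta$,
and then take $\bar\delta$ small depending on $\eps_0$. Constants denoted by
$C$ are universal and independent of these two choices. We may assume
$\delta=\bar\delta$, and we set $\rho=\sqrt\delta$.

\smallskip
\textbf{Step 1 -- Normalization.} Let $z\in F(u)\cap B_{3/4}$. Write
$A(z)=TT^t$, where $T$ is upper triangular with positive diagonal. Then
$T^te_n=\mu e_n$ with $\sqrt\lambda\le\mu\le\sqrt\Lambda$. The function
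\[
w(y)=\rho^{-1}u(z+\rho Ty),\qquad|y|<(4\sqrt\Lambda\,\rho)^{-1},
\]
solves \eqref{FB} with data
\[
\tilde A(y)=T^{-1}A(z+\rho Ty)T^{-t},\qquad\tilde f(y)=\rho f(z+\rho Ty).
\]
We have $0\in F(w)$, $\Lip(w)\le L$, $\tilde A(0)=I$ and
$[\tilde A]_\gamma+\|\tilde f\|_{L^\infty}\le C\rho^\gamma$. By \eqref{hyp},
$w>0$ in $\{y_n>2\rho/\mu\}$ and $w\le0$ in $\{y_n\le-2\rho/\mu\}$. If
$\bar\delta$ is small, then $C\rho^\gamma\le\eta\eps_0$, and by Lemma
\ref{start} the function $w$ is $(\beta_0,\eps_0)$-flat in the direction
$\nu_0=e_n$, with $\beta_0\le L$.

\smallskip
\textbf{Step 2 -- Iteration.} Let $\eps_j=r^{j\gamma}\eps_0$ and
$w_j(y)=r^{-j}w(r^jy)$. The data of $w_j$ satisfy \eqref{small} with
$\eps=\eps_j$. By Lemma \ref{improve} and induction, $w_j$ is
$(\beta_j,\eps_j)$-flat in a direction $\nu_j$, with
\[
|\beta_{j+1}-\beta_j|+|\nu_{j+1}-\nu_j|\le C\eps_j .
\]
The induction continues because $0\le\beta_j\le L+C\eps_0\le M$ for $\eps_0$
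small. Hence $\nu_j$ converges to a unit vector $\nu$, and
$|\nu-\nu_j|\le C\eps_j$. If $y\in F(w)$ and $r^{j+1}\le|y|<r^j$, then
$|y\cdot\nu_j|\le r^j\eps_j$. It follows that
\[
|y\cdot\nu|\le C\eps_0|y|^{1+\gamma}\qquad\text{for }y\in F(w)\cap B_1 .
\]

\smallskip
\textbf{Step 3 -- The graph.} The vector $T^{-t}\nu$ is within $C\eps_0$ of
$e_n/\mu$. We return to the variable $x=z+\rho Ty$ and divide by the last
component of this vector. This gives $\xi(z)\in\R^{n-1}$, with
$|\xi(z)|\le C\eps_0$, such that
\begin{equation}\label{tangent}
|x_n-z_n-\xi(z)\cdot(x'-z')|\le C\eps_0\rho^{-\gamma}|x-z|^{1+\gamma}
\end{equation}
for all $x\in F(u)$ with $|x-z|<\sqrt\lambda\,\rho$. For such $x$ we get
$|x_n-z_n|\le C\eps_0|x-z|$. We fix $\eps_0$ so small that this implies
$|x_n-z_n|\le|x'-z'|$.

The set $F(u)$ lies in $\{|x_n|\le\rho^2\}$. So, for $\rho$ small, both
inequalities hold whenever $x\in F(u)$ and $|x'-z'|\le\sqrt\lambda\,\rho/2$. By
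\eqref{hyp}, each vertical line over $\{|x'|<2/3\}$ meets $F(u)$, and it does
so within $B_{3/4}$. By the last inequality it meets $F(u)$ in only one point,
$(x',g(x'))$.

By \eqref{tangent}, at each such $z'$ there is an affine function with slope
$\xi(z)$ that approximates $g$ to within $C\rho^{-\gamma}|x'-z'|^{1+\gamma}$.
In particular $\nabla g(z')=\xi(z)$. The affine functions at two points of
$\{|x'|\le1/2\}$, at a small distance $d$ from each other, differ by at most
$C\rho^{-\gamma}d^{1+\gamma}$ on a ball of radius $d$. Their slopes therefore
differ by at most $C\rho^{-\gamma}d^\gamma$. Since $\rho$ is universal, the
$C^{1,\gamma}$ norm of $g$ on $\{|x'|\le1/2\}$ is universally bounded.
\end{proof}

\begin{rem}\label{sharp}
The exponent cannot be improved. Given any $g\in C^{1,\gamma}$, let $J$ be the
Jacobian matrix of $x\mapsto(x',x_n+g(x'))$, and let
$A=JJ^t\in C^{0,\gamma}$. For $X=x_n-g(x')$ we have $A\nabla X=e_n$ and
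$|\nabla_AX|=1$. Thus $U_\beta(X)$ solves \eqref{FB} with $f=0$ for every
$\beta\ge0$, and its free boundary is the graph of $g$.
\end{rem}

\end{document}
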